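# Ascending sequences and the pigeonhole principle in the Weihrauch degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many colors of the infinite pigeonhole principle can be handled uniformly by the ascending/descending sequence principle $\mathsf{ADS}$. We show that $\mathsf{RT}^1_4$ is not Weihrauch reducible to $\mathsf{ADS}$, settling the case left open by Fiori-Carones, Shafer and Soldà. More generally, $\mathsf{RT}^1_N$ reduces to $\mathsf{ADS}\times\prod_j\mathsf{RT}^1_{k_j}$ exactly when $N\le 3+\sum_j(k_j-1)$. This also gives the exact number of colors handled by a product of pigeonhole principles, which was left open by Dzhafarov, Goh, Hirschfeldt, Patey and Pauly. With several copies of $\mathsf{ADS}$ the growth is exponential: $m$ copies handle at least $2^m$ and at most $4^m$ colors, and exactly $2^m$ when the orders are stable.

## 1. Introduction

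A convenient way to measure a computational problem is to ask how far it reaches along a fixed scale of simpler ones. For combinatorial principles, the most basic scale is given by the pigeonhole principles $\mathsf{RT}^1_N$: given a coloring of $\mathbb N$ with $N$ colors, name a color that occurs infinitely often. In reverse mathematics each of these is trivial. Under Weihrauch reducibility they form a strictly increasing chain, so the largest $N$ for which $\mathsf{RT}^1_N$ reduces to a problem is a numerical invariant of its degree.

This invariant was left undetermined in two basic cases. The first is $\mathsf{ADS}$, the problem of finding an infinite monotone sequence in a linear order, which was known to handle three colors but not five [8]. The second is a parallel product of pigeonhole principles [6]. To our knowledge neither case has been resolved since. Our first theorem settles both.

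**Theorem 1.1.** Let $r\ge0$ and $N,k_0,\dots,k_{r-1}\ge1$. Put $P=\prod_{j<r}\mathsf{RT}^1_{k_j}$ and $w=\sum_{j<r}(k_j-1)$.

1. $\mathsf{RT}^1_N\le_{\mathrm W}\mathsf{ADS}\times P$ if and only if $N\le w+3$. In particular, $\mathsf{RT}^1_4\not\le_{\mathrm W}\mathsf{ADS}$.
2. $\mathsf{RT}^1_N\le_{\mathrm W}P$ if and only if $N\le w+1$.

Part (1) also holds for the weaker chain principle $\mathsf{ADC}$.

Thus one copy of $\mathsf{ADS}$ contributes exactly as much to such a product as one copy of $\mathsf{RT}^1_3$. The analogy breaks down for several copies. Below, $\mathsf{SADS}$ is the restriction of $\mathsf{ADS}$ to stable orders.

**Theorem 1.2.** Let $m\ge1$.

1. $\mathsf{RT}^1_N\le_{\mathrm W}\mathsf{SADS}^m$ if and only if $N\le2^m$.
2. If $\mathsf{RT}^1_N\le_{\mathrm W}\mathsf{ADS}^m$, then $N\le4^m$.

So solving $\mathsf{RT}^1_N$ takes $\Theta(\log N)$ parallel applications of $\mathsf{ADS}$. We do not determine the exact threshold for $\mathsf{ADS}^m$ when $m\ge2$. All the non-reductions in this paper hold even for continuous functionals, and hence relative to every oracle.

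After fixing the definitions and reviewing earlier work (Section 2), we give the reductions (Section 3). Section 4 sets up the tools for the non-reductions. Theorem 1.1 is proved in Section 5 and Theorem 1.2 in Section 6.

## 2. Background

We refer to [2] for an introduction to Weihrauch complexity. We identify $k\in\mathbb N$ with $\{0,\dots,k-1\}$, and write $\tau\sqsubseteq c$ if the string $\tau$ is a prefix of $c$.

A *problem* is a partial multi-valued function. We write $f\le_{\mathrm W}g$ if there are computable functionals $\Phi,\Psi$ such that $\Phi$ maps each instance $c$ of $f$ to an instance of $g$, and $\Psi(c,y)$ is an $f$-solution to $c$ for every $g$-solution $y$ to $\Phi(c)$.

The *parallel product* $f\times g$ asks for solutions to one instance of each problem, and it is monotone in both arguments. The empty product is the identity. We write $f^m$ for the product of $m$ copies of $f$, and $f^*$ for the version in which $m$ is part of the input. The *compositional product* $f\star g$ allows an application of $g$ followed by an application of $f$. The *first-order part* ${}^1f$ is the strongest problem with codomain $\mathbb N$ that reduces to $f$ [7].

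An instance of $\mathsf{RT}^1_N$ is a map $c\colon\mathbb N\to N$, and a solution is a color that occurs infinitely often. This is Weihrauch equivalent to asking for an infinite homogeneous set. In $\mathsf{RT}^1_{\mathbb N}$ the instance is any $c\colon\mathbb N\to\mathbb N$ with finite range, given without a bound.

Let $\prec$ be a linear order on $\mathbb N$. A *direction* is an element $\varepsilon$ of $\{\uparrow,\downarrow\}$, and $\bar\varepsilon$ denotes the opposite direction. We say that $y$ is *$\uparrow$-beyond* $x$ if $x\prec y$, and *$\downarrow$-beyond* $x$ if $y\prec x$. An *$\varepsilon$-sequence* is an infinite sequence of natural numbers $x_0<x_1<\cdots$ in which each term is $\varepsilon$-beyond the previous one. It lies *beyond* $x$ if all its terms are $\varepsilon$-beyond $x$. Every linear order on $\mathbb N$ has an $\uparrow$-sequence or a $\downarrow$-sequence.

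- $\mathsf{ADS}$ asks, given $\prec$, for an $\uparrow$-sequence or a $\downarrow$-sequence.
- $\mathsf{ADC}$ asks, given $\prec$, for a set of order type $\omega$ or $\omega^*$.
- $\mathsf{SADS}$ is the restriction of $\mathsf{ADS}$ to *stable* orders, those in which every point has finitely many predecessors or finitely many successors.

We allow one of the two parts of a stable order to be finite. Clearly $\mathsf{ADC}\le_{\mathrm W}\mathsf{ADS}$ and $\mathsf{SADS}\le_{\mathrm W}\mathsf{ADS}$.

### 2.1. Earlier results

The principles $\mathsf{ADS}$ and $\mathsf{SADS}$ were studied in reverse mathematics by Hirschfeldt and Shore [10]. Their uniform content, and the distinction between sequences and chains, were investigated by Astor, Dzhafarov, Solomon and Suggs [1].

The separation $\mathsf{RT}^1_{k+1}\not\le_{\mathrm W}\mathsf{RT}^1_k$ appears in [3, 4, 9]. Our non-reductions share with such arguments the basic step of waiting until the backward functional names a color, and then ceasing to use that color.

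Dzhafarov, Goh, Hirschfeldt, Patey and Pauly [6] studied products of pigeonhole principles. They proved the "if" direction of Theorem 1.1(2), together with upper bounds that match it for some small parameters. Fiori-Carones, Shafer and Soldà [8] showed that $\mathsf{RT}^1_3\le_{\mathrm W}\mathsf{ADS}$ and $\mathsf{RT}^1_5\not\le_{\mathrm W}\mathsf{ADS}$. The latter is the case $m=1$ of Theorem 1.2(2). The corresponding threshold for the tree pigeonhole principle was found by Dzhafarov, Solomon and Valenti [5].

## 3. Some reductions

We begin with the reduction from [6], whose proof we include for completeness.

**Lemma 3.1** ([6]). For all $a,b\ge1$, we have $\mathsf{RT}^1_{a+b-1}\le_{\mathrm W}\mathsf{RT}^1_a\times\mathsf{RT}^1_b$.

*Proof.* Given $c$, let $c_0(t)=\min(c(t),a-1)$. Let $c_1(t)=c(s)-(a-1)$ for the largest $s\le t$ with $c(s)\ge a-1$, and let $c_1(t)=0$ if there is no such $s$.

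Let $(u,v)$ be a solution to $(c_0,c_1)$. If $u<a-1$, then $u$ occurs infinitely often in $c$. If $u=a-1$, then $c(s)\ge a-1$ for infinitely many $s$, so $a-1+v$ occurs infinitely often in $c$. $\square$

Together with Lemma 3.1, the next proposition recovers the three-color reduction of [8].

**Proposition 3.2.** $\mathsf{RT}^1_2\times\mathsf{RT}^1_2\le_{\mathrm W}\mathsf{ADC}$.

*Proof.* View the instance as a map $c\colon\mathbb N\to2\times2$. Divide $\mathbb N$ greedily into consecutive intervals $J_0,J_1,\dots$, each as long as possible subject to $c$ taking at most two values on it. There may be a last, infinite interval.

Let $A_e=\{t\in J_e:c(t)=c(\min J_e)\}$ and $D_e=J_e\setminus A_e$. Order each $A_e$ in the usual way and each $D_e$ in reverse, and let $\prec$ be the ordered sum
$$\cdots+A_2+A_1+A_0+D_0+D_1+D_2+\cdots.$$
This order is uniformly computable from $c$. Given a solution $H$, we output $c(x)$, where $x$ is the numerically least element of $H$.

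If there are infinitely many intervals, then at least three values of $c$ occur infinitely often. Three distinct elements of $2\times2$ exhibit both colors in both coordinates, so every output is correct.

Otherwise let $J_e$ be the last interval. The order is then $A_e$, followed by a finite set, followed by $D_e$. If $H$ has type $\omega$, then $H\cap D_e$ is finite, so $H\cap A_e$ is infinite. No element of $H$ has infinitely many predecessors in $H$, so $H\subseteq A_e$. Symmetrically, if $H$ has type $\omega^*$ then $H\subseteq D_e$. In both cases $c$ is constant on $H$, and the output is correct. $\square$

The next reduction uses the standard device of coloring a pair by the least value seen between its elements.

**Proposition 3.3.** For every $m\ge1$, we have $\mathsf{RT}^1_{2^m}\le_{\mathrm W}\mathsf{SADS}^m$.

*Proof.* For $s<t$ let $\mu(s,t)=\min\{c(u):s<u\le t\}$. For $i<m$, put $s\prec_i t$ if the $i$-th binary digit of $\mu(s,t)$ is $0$, and $t\prec_i s$ otherwise.

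For $s<t<u$, the value $\mu(s,u)$ equals $\mu(s,t)$ or $\mu(t,u)$. This excludes cycles of length three, so $\prec_i$ is a linear order. It is stable because $\mu(s,t)$ is eventually constant in $t$.

Let $\gamma$ be the least color that occurs infinitely often in $c$. Every infinite set contains $s<t$ with $\mu(s,t)=\gamma$. Hence the direction of any solution to $\prec_i$, which can be read from its first two terms, gives the $i$-th digit of $\gamma$. $\square$

**Proposition 3.4.** $\mathsf{RT}^1_{\mathbb N}\le_{\mathrm W}\mathsf{ADS}\star\mathsf{ADS}$.

*Proof.* Order $\mathbb N$ by color, breaking ties by the usual order. This is a well-order, so a solution $(x_n)$ is ascending. The sequence $y_n=c(x_n)$ is then nondecreasing and bounded, and its eventual value is a solution to $c$.

To find this value, divide $\mathbb N$ into the maximal intervals on which $y$ is constant. Order each interval in the usual way, and place later intervals below earlier ones. The resulting order has no $\downarrow$-sequence, and every $\uparrow$-sequence lies entirely in the last interval. We output $y_n$, where $n$ is the first term of a solution. $\square$

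## 4. Conditions and certificates

Throughout this section, continuous functionals $\Phi,\Psi$ reduce $\mathsf{RT}^1_N$ to the product of $\prod_{j<r}\mathsf{RT}^1_{k_j}$ with $m$ copies of $\mathsf{ADS}$ or $\mathsf{SADS}$. For $c\in N^{\mathbb N}$, the instance $\Phi(c)$ consists of linear orders $\prec^c_i$ for $i<m$ and colorings $e^c_j$ for $j<r$.

A tuple $v\in\prod_jk_j$ is *valid for $c$* if each $v_j$ occurs infinitely often in $e^c_j$. A *pattern* is an element of $\{\uparrow,\downarrow\}^m$.

**Definition 4.1.** A *condition* is a pair $p=(\tau,S)$ with $\tau\in N^{<\mathbb N}$ and $\emptyset\ne S\subseteq N$. We put
$$[p]=[\tau,S]=\{c\sqsupseteq\tau: c(n)\in S\text{ for all }n\ge|\tau|\}.$$
A condition $(\tau',S')$ *extends* $p$ if $S'\subseteq S$ and $\tau'$ is obtained from $\tau$ by appending colors from $S$. The extension is *pure* if $S'=S$.

The space $[p]$ is compact and metrizable, and the sets $[q]$, for $q$ a pure extension of $p$, form a basis for it. No color outside $S$ is a solution to any $c\in[p]$.

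Since $\Psi$ only has to output a number, it uses only a finite prefix of the solution it is given. This is the description of first-order parts by prefixes found in [7, 11]. For a monotone sequence, whether a prefix can be completed to a solution depends only on its direction and its last term. This leads to the following notion.

**Definition 4.2.** Let $x\in\mathbb N^m$, let $\pi$ be a pattern, let $v\in\prod_jk_j$, and let $\gamma<N$. The tuple $(x,\pi,v,\gamma)$ is a *certificate at $\tau$* if $\gamma$ occurs infinitely often in every $c\sqsupseteq\tau$ such that

- $v$ is valid for $c$, and
- for each $i<m$, the order $\prec^c_i$ has a $\pi_i$-sequence beyond $x_i$.

A certificate at $\tau$ is also a certificate at every longer string.

**Lemma 4.3.** Let $v$ be valid for $c$, and for each $i<m$ let $X_i$ be a $\pi_i$-sequence in $\prec^c_i$. Then there is a certificate $(x,\pi,v,\gamma)$ at some $\tau\sqsubseteq c$ such that each $x_i$ is a term of $X_i$.

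*Proof.* Given $c$, the sequences $X_i$ and $v$, the functional $\Psi$ outputs a color $\gamma$. This output is determined by $v$, a prefix $\tau$ of $c$, and nonempty prefixes $\sigma_i$ of the $X_i$. Let $x_i$ be the last term of $\sigma_i$. By continuity of $\Phi$, we may lengthen $\tau$ so that $\sigma_i$ is monotone in direction $\pi_i$ in $\prec^{c'}_i$ for every $c'\sqsupseteq\tau$.

Suppose that $c'\sqsupseteq\tau$, that $v$ is valid for $c'$, and that $Y_i$ is a $\pi_i$-sequence beyond $x_i$ in $\prec^{c'}_i$ for each $i$. After deleting finitely many terms of $Y_i$, the concatenation of $\sigma_i$ and $Y_i$ is a $\pi_i$-sequence. On these solutions $\Psi$ again outputs $\gamma$, so $\gamma$ occurs infinitely often in $c'$. $\square$

We also need to compare sequences with the same direction. An $\varepsilon$-sequence *passes* $x$ if one of its terms, and hence every later term, is $\varepsilon$-beyond $x$.

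**Lemma 4.4.** Every nonempty finite family of $\varepsilon$-sequences in a linear order has a member $X$ such that every sequence in the family passes every term of $X$.

*Proof.* Write $X\trianglelefteq Y$ if $Y$ passes every term of $X$. This relation is reflexive and transitive. If $Y$ fails to pass some term of $X$, then the next term of $X$ is beyond all terms of $Y$, so $Y\trianglelefteq X$. Thus $\trianglelefteq$ is a total preorder, and we take a least element. $\square$

We call such an $X$ a *slowest* member of the family.

## 5. $\mathsf{ADS}$ and products of pigeonhole principles

In this section $m=1$. We write $\prec^c$ for the order and identify patterns with directions.

We first control the pigeonhole factors. For a condition $p$, let $B_j(p)$ be the set of colors that occur infinitely often in $e^c_j$ for at least one $c\in[p]$. Put
$$B(p)=\prod_{j<r}B_j(p),\qquad w(p)=\sum_{j<r}(|B_j(p)|-1).$$
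The sets $B_j(p)$ are nonempty and can only shrink under extension. Call $p$ *settled* if no pure extension changes them. Every condition has a settled pure extension, and pure extensions of a settled condition are settled.

**Lemma 5.1.** If $p$ is settled, then for comeager many $c\in[p]$ every $v\in B(p)$ is valid for $c$.

*Proof.* Fix $j<r$, $b\in B_j(p)$ and $n\in\mathbb N$. The set of $c$ such that $e^c_j(t)=b$ for some $t>n$ is open. It meets $[q]$ for every pure extension $q$ of $p$, because $b\in B_j(q)$. Intersect these countably many dense open sets. $\square$

Next we consider colors that are forced by the mere existence of a monotone sequence.

**Definition 5.2.** A color $\gamma$ is a *guard* for $(\varepsilon,v)$ at $p$ if $\gamma$ occurs infinitely often in every $c\in[p]$ such that $v$ is valid for $c$ and $\prec^c$ has an $\varepsilon$-sequence.

Guards persist under extension. Let $E(c,\varepsilon,v)$ be the set of all $x$ for which some $(x,\varepsilon,v,\gamma)$ is a certificate at a prefix of $c$. The following dichotomy is the main tool of this section.

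**Lemma 5.3.** Suppose that $(\varepsilon,v)$ has no guard at any pure extension of $p$. Then, for comeager many $c\in[p]$, the set $E(c,\varepsilon,v)$ is nonempty and contains an $\bar\varepsilon$-sequence beyond each of its elements.

*Proof.* By symmetry we may assume that $\varepsilon={\uparrow}$. For $x\in\mathbb N$ consider the open subsets of $[p]$
$$O_x=\{c:x\in E(c,\uparrow,v)\},\qquad O'_x=\{c:x'\prec^c x\text{ for some }x'\in E(c,\uparrow,v)\}.$$

The union of the $O_x$ is dense. Otherwise it misses $[q]$ for some pure extension $q$. By Lemma 4.3, no $c\in[q]$ for which $v$ is valid has an $\uparrow$-sequence. Then every color is vacuously a guard at $q$.

Moreover, $O'_x\cap O_x$ is dense in $O_x$. Otherwise there is a pure extension $q=(\tau,S)$ with $[q]\cap O'_x=\emptyset$ and with a certificate $(x,\uparrow,v,\gamma)$ at $\tau$. Let $c\in[q]$, let $v$ be valid for $c$, and let $X$ be an $\uparrow$-sequence in $\prec^c$. By Lemma 4.3 some term of $X$ belongs to $E(c,\uparrow,v)$, and this term is not below $x$. So a tail of $X$ lies beyond $x$, and $\gamma$ occurs infinitely often in $c$. Thus $\gamma$ is a guard at $q$, contrary to the hypothesis.

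It follows that, for comeager many $c$, the set $E(c,\uparrow,v)$ is nonempty and has no $\prec^c$-least element. It then contains an infinite descending chain below each of its elements, and every such chain has a subsequence that is numerically increasing. $\square$

Before the formal argument, we describe the case $r=0$. Discarding one color is enough to obtain a guard for ascending sequences. Discarding that guard rules out ascending sequences, which by Lemma 5.3 produces a guard for descending ones. Discarding the second guard rules out descending sequences too. With four colors one would remain, giving a linear order with no monotone sequence.

When $r>0$, the reduction can respond to a discarded color by shrinking one of the sets $B_j$. We have to arrange that each element removed from these sets gains it only one step.

**Proposition 5.4.** Let $p=(\tau,S)$ be settled.

1. If, for some direction $\varepsilon$ and some $v\in B(p)$, the pair $(\varepsilon,v)$ has a guard outside $S$ at $p$, then $|S|\le w(p)+1$.
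2. If, for some direction $\varepsilon$, every pair $(\varepsilon,v)$ with $v\in B(p)$ has a guard at $p$, then $|S|\le w(p)+2$.
3. In all cases, $|S|\le w(p)+3$.

*Proof.* We prove the three statements simultaneously by induction on $|S|$. They are trivial for $|S|=1$, so assume $|S|\ge2$. Replacing $p$ by a pure extension changes neither $S$ nor $B(p)$, and preserves the hypotheses.

To *discard* a color $\gamma$ means to choose $S'\subseteq S\setminus\{\gamma\}$ with $|S'|=|S|-1$, and then to pass to a settled pure extension $q$ of $(\tau,S')$. The induction hypothesis applies to $q$ and to its pure extensions. Note that $w(q)\le w(p)$, and that the inequality is strict if $B(q)\ne B(p)$.

*Proof of (1).* Let $p'$ be any pure extension of $p$. By Lemma 5.1, for comeager many $c\in[p']$ the tuple $v$ is valid. For these $c$ the order $\prec^c$ has no $\varepsilon$-sequence, since the guard lies outside $S$. By Lemma 5.3, each pair $(\bar\varepsilon,u)$ therefore has a guard at some pure extension of $p'$. After finitely many pure extensions, we may assume that $(\bar\varepsilon,u)$ has a guard at $p$ for every $u\in B(p)$.

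Choose $u\in B(p)$ with $u_j\ne v_j$ whenever $|B_j(p)|\ge2$. Discard a guard for $(\bar\varepsilon,u)$, obtaining $q$. At $q$, both $(\varepsilon,v)$ and $(\bar\varepsilon,u)$ have guards outside $S'$. There are three cases.

- Both $u$ and $v$ belong to $B(q)$. By Lemma 5.1 both are valid for some $c\in[q]$. Then $\prec^c$ has no monotone sequence in either direction, which is impossible.
- Exactly one of them belongs to $B(q)$. Then $w(q)\le w(p)-1$, and (1) applies to $q$. So $|S|-1\le w(q)+1\le w(p)$.
- Neither belongs to $B(q)$. Then some $v_j$ has left $B_j$ and some $u_{j'}$ has left $B_{j'}$. These sets remain nonempty, so each had at least two elements at $p$. If $j=j'$, the two removed elements are distinct by the choice of $u$. In either case $w(q)\le w(p)-2$. Statement (2) applies to $q$ with direction $\bar\varepsilon$, so $|S|-1\le w(q)+2\le w(p)$.

*Proof of (2).* Choose any $v\in B(p)$ and discard a guard for $(\varepsilon,v)$, obtaining $q$. If $v\in B(q)$, then (1) gives $|S|-1\le w(q)+1\le w(p)+1$. Otherwise $w(q)\le w(p)-1$, and (2) gives $|S|-1\le w(q)+2\le w(p)+1$.

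*Proof of (3).* After finitely many pure extensions, we may assume that each pair $(\uparrow,u)$ with $u\in B(p)$ either has a guard at $p$ or has no guard at any pure extension of $p$. Let $U$ be the set of those $u$ for which the second alternative holds. If $U$ is empty, apply the statement (2) just proved.

Otherwise, by Lemmas 5.1 and 5.3, choose $c\in[p]$ such that all members of $B(p)$ are valid for $c$ and, for each $u\in U$, there is a $\downarrow$-sequence $Y_u$ contained in $E(c,\uparrow,u)$. Let $Y$ be a slowest of the sequences $Y_u$, and fix any $v\in B(p)$.

By Lemma 4.3 there is a certificate $(d,\downarrow,v,\gamma)$ at a prefix of $c$, with $d$ a term of $Y$. By the choice of $Y$, each $Y_u$ has a term $a_u\prec^c d$. Lengthen $\tau$ along $c$ so that this certificate is a certificate at $\tau$, and so that
$$a_u\in E(c',\uparrow,u)\quad\text{and}\quad a_u\prec^{c'}d\qquad\text{for all }u\in U\text{ and }c'\sqsupseteq\tau.$$

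Now discard $\gamma$, obtaining $q$. If $v\notin B(q)$, then (3) gives $|S|-1\le w(q)+3\le w(p)+2$.

Suppose that $v\in B(q)$. Let $u\in U$ and let $q'$ be a pure extension of $q$. We claim that $(\uparrow,u)$ has a guard at some pure extension of $q'$. If not, Lemmas 5.1 and 5.3 give $c'\in[q']$ for which $v$ is valid and $\prec^{c'}$ has a $\downarrow$-sequence beyond $a_u$, and hence beyond $d$. The certificate then forces $\gamma$ to occur infinitely often in $c'$, although $\gamma$ was discarded. This proves the claim.

The pairs $(\uparrow,u)$ with $u\in B(p)\setminus U$ already have guards. So, after finitely many pure extensions of $q$, every $(\uparrow,u)$ with $u\in B(q)$ has a guard. By (2), $|S|-1\le w(q)+2\le w(p)+2$. $\square$

*Proof of Theorem 1.1.* By Lemma 3.1 and induction on $r$, we have $\mathsf{RT}^1_{w+1}\le_{\mathrm W}P$. Using Lemma 3.1 again and Proposition 3.2,
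$$\mathsf{RT}^1_{w+3}\le_{\mathrm W}\mathsf{RT}^1_2\times\mathsf{RT}^1_2\times P\le_{\mathrm W}\mathsf{ADC}\times P\le_{\mathrm W}\mathsf{ADS}\times P.$$

Conversely, suppose that $\mathsf{RT}^1_N\le_{\mathrm W}\mathsf{ADS}\times P$. Let $p$ be a settled pure extension of the condition consisting of the empty string and all $N$ colors. Proposition 5.4(3) gives $N\le w(p)+3\le w+3$. This proves (1), for both $\mathsf{ADS}$ and $\mathsf{ADC}$.

Finally, if $\mathsf{RT}^1_N\le_{\mathrm W}P$, then
$$\mathsf{RT}^1_{N+2}\le_{\mathrm W}\mathsf{RT}^1_3\times\mathsf{RT}^1_N\le_{\mathrm W}\mathsf{ADS}\times P.$$
By (1), $N+2\le w+3$, which proves (2). $\square$

We can now say exactly which products of pigeonhole principles lie below $\mathsf{ADS}$.

**Corollary 5.5.** $\prod_{j<r}\mathsf{RT}^1_{k_j}\le_{\mathrm W}\mathsf{ADS}$ if and only if $\sum_{j<r}(k_j-1)\le2$. The same holds for $\mathsf{ADC}$.

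*Proof.* If the sum is at most $2$, the product reduces to $\mathsf{RT}^1_2\times\mathsf{RT}^1_2$, and Proposition 3.2 applies. Otherwise $\mathsf{RT}^1_4$ reduces to the product by Lemma 3.1, and Theorem 1.1 applies. $\square$

## 6. Parallel applications of $\mathsf{ADS}$

In this section $r=0$, and we omit $v$ from certificates. We start with stable orders, where each pattern can be ruled out permanently by discarding a single color.

*Proof of Theorem 1.2(1).* By Proposition 3.3, it suffices to refute a reduction of $\mathsf{RT}^1_N$ to $\mathsf{SADS}^m$ for $N=2^m+1$. We construct conditions $p_s=(\tau_s,S_s)$ for $s\le2^m$, each extending the previous one, with $|S_s|=N-s$.Suppose that $p_s$ is given, and fix $i<m$ and $x\in\mathbb N$. By stability, $[p_s]$ is covered by the countably many closed sets
$$F^{\varepsilon}_{i,x,n}=\{c\in[p_s]:\text{every }y>n\text{ is }\varepsilon\text{-beyond }x\text{ in }\prec^c_i\},$$
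as $\varepsilon$ and $n$ vary. By the Baire category theorem, the union of their interiors is dense and open. Choose $c_s\in[p_s]$ that lies in this union for all $i$ and $x$.

Choose a solution to $\Phi(c_s)$, and let $\pi^s$ be its pattern. Lemma 4.3 gives a certificate $(x^s,\pi^s,\gamma_s)$ at some $\tau$ with $\tau_s\sqsubseteq\tau\sqsubseteq c_s$. Infinitely many points are $\pi^s_i$-beyond $x^s_i$ in $\prec^{c_s}_i$. Hence $c_s$ lies in the interior of $F^{\pi^s_i}_{i,x^s_i,n}$ for some $n$.

Lengthen $\tau$ along $c_s$ so that, for every $c\in[\tau,S_s]$ and every $i$, almost all points are $\pi^s_i$-beyond $x^s_i$ in $\prec^c_i$. If $s<2^m$, let $\tau_{s+1}=\tau$ and choose $S_{s+1}\subseteq S_s\setminus\{\gamma_s\}$ of size $N-s-1$.

There are $s<t\le2^m$ with $\pi^s=\pi^t$. Since $c_t\in[p_{s+1}]$, the solution chosen for $c_t$ has tails beyond the points $x^s_i$. So $\gamma_s$ occurs infinitely often in $c_t$. This contradicts $\gamma_s\notin S_{s+1}$. $\square$

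For arbitrary orders this argument fails, because later monotone sequences need not pass the points $x^s_i$. We work from small sets of colors upwards instead, and look for one tuple of points from which many different patterns can be realized. Each new pattern will cost at most $2^m$ additional colors.

**Definition 6.1.** A tuple $z\in\mathbb N^m$ is *$\pi$-good* at $p$ if there is $c\in[p]$ such that, for every $i<m$, the order $\prec^c_i$ has a $\pi_i$-sequence beyond $z_i$. A string $\tau$ *decides* $z$ if, for every $i<m$, the restriction of $\prec^c_i$ to $\{0,\dots,\max_j z_j\}$ is the same for all $c\sqsupseteq\tau$.

Different patterns may be witnessed by different colorings $c$.

**Lemma 6.2.** Let $\ell\ge1$ and $n\in\mathbb N$, and let $p=(\tau,S)$ be a condition with $|S|\ge1+(\ell-1)2^m$. Then there are a pure extension $p'=(\tau',S)$ of $p$ and a tuple $z$ with all entries greater than $n$, such that $\tau'$ decides $z$ and $z$ is $\pi$-good at $p'$ for at least $\ell$ patterns $\pi$.

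*Proof.* We use induction on $\ell$. For $\ell=1$, take any $c\in[p]$ and any solution to $\Phi(c)$. Let $z_i>n$ be a term of its $i$-th sequence, and let $\tau'$ be a sufficiently long prefix of $c$.

Assume the lemma for $\ell$, and let $|S|\ge1+\ell\,2^m$. Let $\mathcal T$ be the family of subsets of $S$ of size $1+(\ell-1)2^m$. Let $T_1,T_2,\dots$ list each member of $\mathcal T$ infinitely often, and put $\tau_0=\tau$.

For $t\ge1$, append a color from $T_t$ to $\tau_{t-1}$ and apply the induction hypothesis with the color set $T_t$. We obtain a string $\tau_t$, a tuple $z^t$ and a set $Q_t$ of $\ell$ patterns such that:

- $\tau_t$ properly extends $\tau_{t-1}$ by colors from $T_t$, and decides $z^t$;
- the entries of $z^t$ exceed $n$ and all entries of the earlier tuples;
- $z^t$ is $\pi$-good at $(\tau_t,T_t)$ for every $\pi\in Q_t$.

Let $c=\bigcup_t\tau_t$, so that $c\in[\tau_t,S]$ for every $t$. For each $T\in\mathcal T$, choose an infinite set $I_T\subseteq\{t:T_t=T\}$ on which $Q_t$ has a constant value $Q^T$, and on which each sequence
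$$Z^T_i=(z^t_i)_{t\in I_T}$$
is monotone in $\prec^c_i$. Let $\pi^T$ be the pattern formed by the directions of these sequences.

Suppose that $\pi^T\notin Q^T$ for some $T$, and take $t\in I_T$. The tuple $z^t$ is $\pi^T$-good at $(\tau_t,S)$, as witnessed by $c$. It is also $\pi$-good at $(\tau_t,S)$ for every $\pi\in Q^T$, since $[\tau_t,T]\subseteq[\tau_t,S]$. This gives $\ell+1$ patterns, and we are done.

It remains to refute the possibility that $\pi^T\in Q^T$ for all $T\in\mathcal T$. Assume that this holds, and fix a pattern $\pi$ for which $\mathcal T_\pi=\{T\in\mathcal T:\pi^T=\pi\}$ is nonempty.

For each $i$, let $X_i$ be a slowest of the sequences $Z^T_i$ with $T\in\mathcal T_\pi$. The choice of $T$ may depend on $i$, but all these sequences belong to the orders associated with the same coloring $c$. So Lemma 4.3 gives a certificate $(x,\pi,\gamma_\pi)$ at some $\rho\sqsubseteq c$, with each $x_i$ a term of $X_i$.

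We claim that $\gamma_\pi\in T$ for every $T\in\mathcal T_\pi$. Each $Z^T_i$ passes $x_i$. We can therefore choose $t\in I_T$ so large that $\rho\sqsubseteq\tau_t$ and, for all $i$, the point $z^t_i$ is numerically greater than $x_i$ and is $\pi_i$-beyond $x_i$ in $\prec^c_i$.

Since $\pi=\pi^T\in Q^T$, there is $c'\in[\tau_t,T]$ such that each $\prec^{c'}_i$ has a $\pi_i$-sequence beyond $z^t_i$. Since $\tau_t$ decides $z^t$, these sequences also lie beyond the points $x_i$. The certificate forces $\gamma_\pi$ to occur infinitely often in $c'$. Hence $\gamma_\pi\in T$, as claimed.

Thus every member of $\mathcal T$ contains one of the colors $\gamma_\pi$. There are at most $2^m$ such colors, and $|S|-2^m\ge1+(\ell-1)2^m$. So some member of $\mathcal T$ avoids all of them, a contradiction. $\square$

*Proof of Theorem 1.2(2).* If $N\ge1+4^m$, apply Lemma 6.2 with $\ell=2^m+1$ to the empty string and all $N$ colors. This produces $2^m+1$ distinct patterns, which is impossible. $\square$

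The two theorems give separations that are already visible on first-order parts. They also show that two successive applications of $\mathsf{ADS}$ solve a problem that no finite parallel use can solve.

**Corollary 6.3.**

1. ${}^1\mathsf{SADS}<_{\mathrm W}{}^1\mathsf{ADS}$, and ${}^1(\mathsf{ADS}^m)<_{\mathrm W}{}^1(\mathsf{ADS}^{m+1})$ for every $m\ge1$.
2. $\mathsf{RT}^1_{\mathbb N}\le_{\mathrm W}\mathsf{ADS}\star\mathsf{ADS}$, but $\mathsf{RT}^1_{\mathbb N}\not\le_{\mathrm W}\mathsf{ADS}^*$.

*Proof.* (1) The reductions follow from monotonicity of the first-order part. The first is strict because $\mathsf{RT}^1_3$ reduces to $\mathsf{ADS}$ but not to $\mathsf{SADS}$.

For the second, Theorem 1.2(2) gives a largest $N$ with $\mathsf{RT}^1_N\le_{\mathrm W}\mathsf{ADS}^m$. By Lemma 3.1 and Theorem 1.1, $\mathsf{RT}^1_{N+2}\le_{\mathrm W}\mathsf{ADS}^{m+1}$.

(2) The reduction is Proposition 3.4. Suppose that $\Phi,\Psi$ reduce $\mathsf{RT}^1_{\mathbb N}$ to $\mathsf{ADS}^*$. On the constant coloring $0$, the functional $\Phi$ announces a number $m$ of orders after reading some prefix $0^n$. Prepending $0^n$ to a coloring does not change its solutions. Hence every $\mathsf{RT}^1_N$ reduces to $\mathsf{ADS}^m$, contradicting Theorem 1.2(2). $\square$

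## 7. Conclusions

We found the exact number of colors handled by a finite product of pigeonhole principles, with or without one additional copy of $\mathsf{ADS}$, and by any finite power of $\mathsf{SADS}$. For powers of $\mathsf{ADS}$ we proved exponential growth, but did not identify its rate.

**Open Question 7.1.** For $m\ge2$, what is the largest $N$ with $\mathsf{RT}^1_N\le_{\mathrm W}\mathsf{ADS}^m$? Is it $O(2^m)$?

Proposition 3.3 extracts its information from the directions of the solutions, which a solution to $\mathsf{ADC}$ does not announce. For $\mathsf{ADC}^m$, our results only place the threshold between $2m+1$ and $4^m$.

**Open Question 7.2.** Does the number of colors handled by $\mathsf{ADC}^m$ grow linearly in $m$?

Finally, Theorem 1.1(2) treats a single pigeonhole principle on the left. By Lemma 3.1 and the evident reduction $\mathsf{RT}^1_a\times\mathsf{RT}^1_b\le_{\mathrm W}\mathsf{RT}^1_{ab}$, we have $\prod_i\mathsf{RT}^1_{n_i}\le_{\mathrm W}\prod_j\mathsf{RT}^1_{k_j}$ whenever there are positive integers $a_{ij}$ with
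$$\sum_j(a_{ij}-1)\ge n_i-1\quad\text{for all }i,\qquad\prod_ia_{ij}\le k_j\quad\text{for all }j.$$

**Open Question 7.3.** Is this condition also necessary?
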